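# EQUATION OF STATE OF THE HARD-SPHERE CRYSTAL BEYOND THE FREE-VOLUME LAW

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first correction to the free-volume equation of state of the defect-free FCC hard-sphere crystal is derived rigorously, with errors that are uniform in the number of particles. With $\alpha=\rho_{cp}/\rho-1$, the result is $\beta P/\rho=3/\alpha+C_0+o(1)$. The constant $C_0-2$ is half the scaled mean square transverse displacement of two touching spheres at close packing. It has a thermodynamic limit and is strictly positive, whereas cell theory gives zero. The crystal is defined by confining each neighbour vector to a cage. The expansion of the free energy holds for cages up to a fixed fraction of the diameter. That of the pressure holds at every high density for narrow cages, and in the mean for the others.

## I. INTRODUCTION

Perturbation theories of dense solids take the hard-sphere (HS) crystal as their reference, so they need its equation of state all the way to close packing. Rascón, Mederos and Navascués [1] evaluated it numerically for the face-centered-cubic (FCC) lattice without vacancies. They found that the Tarazona functional, like two other density functionals, follows the simulation pressure up to very high densities. Such comparisons leave open what the exact high-density behaviour is.

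The expected answer is

$$Z\equiv\frac{\beta P}{\rho}=\frac3\alpha+C_0+o(1),\qquad \alpha=\frac{\rho_{cp}}{\rho}-1\to0 .\tag{1}$$

(Here $\alpha$ is not the Gaussian parameter of [1].) The first term is the free-volume law. Salsburg and Wood [2] derived it for a fixed number $N$ of spheres, for which the accessible region shrinks to a polytope. Stillinger, Salsburg and collaborators [3] developed the higher terms as a formal series. Molecular dynamics gives $C_0\approx2.56$ [4], while cell theory gives $2$. Groh and Mulder [5] analyzed the close-packing limit of several functionals, and Ref. [6] relates the sign of the correction, schematically, to the curvature of the free-volume boundary.

None of these works controls the limit $N\to\infty$. The curvature of the walls changes the partition function by a factor of order $e^{cN\alpha}$, so direct perturbation of the polytope requires $N\alpha\ll1$. We know of no earlier proof of the second term of (1) in the thermodynamic limit.

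In this paper we give such a proof for the crystal in which every sphere keeps its twelve neighbours. A restricted ensemble of this kind was used by Gaál [7] to prove orientational order. We obtain an exact expression for $C_0$ and show that the thermodynamic and close-packing limits commute at this order. One step, the uniqueness of local averages in the polytope, is related to the strict convexity of surface tension for random surfaces [8] and for hive polytopes [9]. Another, a change of variables that straightens the walls, is in the spirit of targeted free energy perturbation [10].

Section II defines the crystal and collects four estimates. Section III shows that local averages converge at close packing. The theorem is stated, proved and discussed in section IV, and section V contains the conclusions.

## II. THE CRYSTAL AND ITS LIMITING POLYTOPE

The spheres have unit diameter. Let $\mathbf R_i$ run over the FCC lattice with unit nearest-neighbour distance, made periodic with period $L$ along three primitive vectors at $60^\circ$. There are $N=L^3$ sites and $6N$ bonds, and parallel bonds are oriented alike. For a bond $e=(i,j)$ we put $\hat e=\mathbf R_j-\mathbf R_i$ and call $j$ its head.

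Write the positions as $\mathbf r_i=(1+\epsilon)\mathbf R_i+\epsilon v_i$, with $v$ periodic and $(1+\epsilon)^3=1+\alpha$. Configurations that differ by a translation are identified, and volumes $|\cdot|$ are computed by pinning any one site. Define

$$w_e=\hat e+v_j-v_i,\qquad \ell_e=\hat e\cdot w_e,\qquad q_e=\tfrac12|w_e|^2,\qquad h_e=\ell_e+\epsilon q_e .\tag{2}$$

Then $\mathbf r_j-\mathbf r_i=\hat e+\epsilon w_e$, $|\mathbf r_j-\mathbf r_i|^2=1+2\epsilon h_e$ and $\sum_e\ell_e=6N$. The crystal is the uniform measure, with averages $\langle\cdot\rangle$, on

$$\Omega(\epsilon,W)=\{v:\ h_e\ge0,\ |w_e|\le W\ \text{for all }e\}.\tag{3}$$

We call $W$ the cage. We fix any $0<\gamma\le1/100$ and admit all cages with

$$\epsilon^{-\gamma}\le W\le r_0/\epsilon,\tag{4}$$

where $r_0$ is a small absolute constant chosen in section III. In the widest cage, each neighbour vector may move by $r_0$ diameters. For small $r_0$, spheres that are not neighbours cannot overlap, so $\Omega$ consists of true HS configurations.

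The symbol $o(1)$ denotes a quantity that vanishes when $\epsilon\to0$ and $L\to\infty$, at any relative rate and uniformly under (4). Constants $C$ do not depend on $\epsilon$, $W$ or $L$.

The configurational integral is $(V/N)\epsilon^{3(N-1)}|\Omega|$. With $G=N^{-1}\ln|\Omega|$ and $\Lambda$ the thermal wavelength,

$$\frac{\beta F}{N}=3\ln\Lambda-3\Big(1-\frac1N\Big)\ln\epsilon-G-\frac1N\ln\frac VN,\tag{5}$$

$$Z=1+\frac{1-1/N}{\epsilon}+\frac{1+\epsilon}{3}\,S,\qquad S=\Big(\frac{\partial G}{\partial\epsilon}\Big)_W .\tag{6}$$

Let $\sigma_e(g)=\langle g\,\delta(h_e)\rangle$ and $\upsilon_e(g)=\langle g\,\delta(|w_e|-W)\rangle$ be the normalized integrals over the faces of $\Omega$. Distinct faces meet in sets of lower dimension. Hence $G$ is differentiable, and $S$ is given by the first of the sums

$$S=\frac1N\sum_e\sigma_e(q_e),\qquad \Sigma=\frac1N\sum_e\sigma_e(1),\qquad U=\frac1N\sum_e\upsilon_e(1).\tag{7}$$

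For a smooth vector field $X$ on configuration space,

$$\langle\operatorname{div}X\rangle=-\sum_e\sigma_e(X\cdot\nabla h_e)+\sum_e\upsilon_e(X\cdot\nabla|w_e|).\tag{8}$$

Take $X=v$. Then $X\cdot\nabla h_e=-1+\epsilon(1+\epsilon)q_e$ where $h_e=0$, and $X\cdot\nabla|w_e|\ge W-1$ where $|w_e|=W$. With $f=(N-1)/2N$, this gives

$$\Sigma+(W-1)U\le 6f+2\epsilon S .\tag{9}$$

For real numbers $b_e$ we define

$$\mathcal P(b)=\{v:\ \ell_e\ge-b_e\ \text{for all }e\},\qquad \mathcal P=\mathcal P(0).\tag{10}$$

The set $\mathcal P$ is the Salsburg–Wood polytope. The space group acts transitively on the bonds, so (8) gives $\sigma_e(1)=f$ on $\mathcal P$. Let $\langle\cdot\rangle_c=\sigma_e(\cdot)/f$ be the average over the facet $\ell_e=0$, on which $w_e$ is perpendicular to $\hat e$. At fixed $L$, with $W=\epsilon^{-\gamma}$, the cage is inactive for small $\epsilon$. Then $G=K_L+D_L\epsilon+o(\epsilon)$, where

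$$K_L=N^{-1}\ln|\mathcal P|,\qquad D_L=6f\,\langle q_e\rangle_c .\tag{11}$$

Our task is to make this expansion uniform in $L$. Four estimates will be used.

**Korn's inequality.** There is a linear operator $\mathcal T$ on bond functions, bounded in every $\ell^p$ norm with $1<p<\infty$ uniformly in $L$, such that

$$w=\hat e+\mathcal T\ell .\tag{12}$$

To see this, let $A(k)$ be the $6\times3$ matrix with rows $(e^{ik\cdot\hat e}-1)\hat e^{T}$. If the directions with $e^{ik\cdot\hat e}\ne1$ lie in a plane, the remaining directions generate the lattice, so $k$ is a reciprocal vector. Moreover, the six tensors $\hat e\hat e^T$ span the symmetric matrices. These two facts give $A^*A\ge c|k|^2$ on the Brillouin zone.

Define $\mathcal T$ by the multiplier $(e^{ik\cdot\hat e}-1)(A^*A)^{-1}A^*$, cut off smoothly inside the smallest nonzero wave vector. Its derivatives of order $n$ are $O(|k|^{-n})$. The Marcinkiewicz multiplier theorem [11] and periodization give the $\ell^p$ bounds.

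**Moving the walls.** For numbers $b_e$ of either sign,

$$|\mathcal P(b)|\le|\mathcal P|\,\exp\Big(f\sum_eb_e\Big).\tag{13}$$

Indeed, the images of $\mathcal P(b)$ under the space group all have the same volume. Their Minkowski average lies in $\{\ell_e\ge-\bar b\}=(1+\bar b)\mathcal P$, where $\bar b$ is the mean of $b$. The Brunn–Minkowski inequality [12] therefore gives $|\mathcal P(b)|\le(1+\bar b)^{3(N-1)}|\mathcal P|$ whenever $\mathcal P(b)$ is not empty.

**Thin slabs.** Suppose each bond of a set $E$ has an endpoint that belongs to no other bond of $E$. Then, for any intervals $I_e$,

$$\big|\mathcal P(b)\cap\{\ell_e\in I_e,\ e\in E\}\big|\le|\mathcal P|\,e^{f\sum b_e}\prod_{e\in E}\big(C|I_e|\big).\tag{14}$$

To prove this, move each private endpoint along its bond by an arbitrary distance between $0$ and $1$. By Fubini's theorem, the swept set has at least $1/\prod|I_e|$ times the original volume. It lies in some $\mathcal P(b')$ with $\sum b'_e\le\sum b_e+12|E|$, so (13) applies.

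**Cost of the cage.** For small $\epsilon$, under (4),

$$|\Omega(\epsilon,W)|\ge|\Omega(0,W)|\ge|\mathcal P|\,e^{-\epsilon^2N}.\tag{15}$$

The first inequality is an inclusion. The set $\Omega(0,W)$ is convex and invariant under the space group. On it, $\ell_e$ is therefore nonnegative and log-concave with mean $1$, so $\langle\ell_e^p\rangle\le p!$ for integer $p$. By (12), $\langle|w_e|^p\rangle\le C_p$, and the same holds on $\mathcal P$.

Let $V_e(t)$ be the volume when the cage of bond $e$ alone is changed to $t$. This function is log-concave. For large $W$, Markov's inequality gives

$$(\ln V_e)'(W)\le\frac2W\ln\frac{V_e(W)}{V_e(W/2)}\le C_pW^{-p-1}.$$

Summing over $e$ and integrating from $W$ to $\infty$ gives $|\Omega(0,W)|\ge|\mathcal P|\exp(-C_pNW^{-p})$. Any $p>2/\gamma$ now yields (15).

## III. LOCAL AVERAGES NEAR CLOSE PACKING

Let $\phi$ be a bounded continuous function of finitely many $w_e$, and let $\bar\phi$ be its average over the $N$ lattice translations. We show that $\langle\bar\phi\rangle$ has a limit, treating first the polytope and then the true crystal. Put $p_1=1.005$, and call $v$ *$H$-regular* if $\sum_e|w_e|^{p_1}\le HN$. By the moment bound above, three quarters of $\mathcal P$ is $H_0$-regular for some constant $H_0$.

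**Large subsets of the polytope are close.** *Given $H$ and $\tau>0$, there is $\kappa>0$ such that the following holds for large $L$. Let $b\ge0$ and $\sum b_e\le\kappa N$. Let $A,A'\subset\mathcal P(b)$ be sets of $H$-regular configurations, each of volume at least $e^{-\kappa N}|\mathcal P|$. Then some $v\in A$ and $v'\in A'$ satisfy*

$$\sum_e\min\big(1,|\ell_e(v)-\ell_e(v')|\big)\le\tau N .\tag{16}$$

*Step 1.* Constants in this proof may depend on $H$. Fix a large integer $R$, and let $L\ge R^2$ and $\kappa\le1/R$. In lattice coordinates, place cubic blocks $Q$ of side $R$ on a grid of period $R+1$. No bond joins two blocks. The remaining sites form a connected set $\Gamma$, of size of order $N/R$, in which we pin a site.

Let $x$ be the restriction of $v$ to $\Gamma$. The section of $\mathcal P(b)$ at $x$ is a product of polytopes $\mathcal C_Q(x)$, and we call its volume $J(x)$. For a bond $e$ meeting $Q$, let $\mu_e(x)\ge0$ be the minimum of $\ell_e+b_e$ over $\mathcal C_Q(x)$.

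Keep the section fixed and let each site of $\Gamma$ move in a unit cube. This produces a set of volume $J(x)$. It satisfies constraints tightened by $\mu_e$, and relaxed by a constant on the bonds meeting $\Gamma$. By (13),

$$J(x)\le|\mathcal P|\exp\Big(CN/R-f\sum_e\mu_e(x)\Big).\tag{17}$$

For regular configurations, the increments of $x$ along a spanning tree of $\Gamma$ lie in an $\ell^1$ ball of radius $CN$. The volume of this ball is at most $\exp(CN\ln R/R)$. Hence, for a suitable $C_1$, those $x$ with $\sum\mu_e(x)>C_1N\ln R/R$ carry at most a quarter of $A$.

By (13), those $x$ at which $A$ fills less than a fraction $e^{-3\kappa N}$ of the section also carry at most a quarter of $A$. The remaining $x$ form a set $\mathcal X$ with $\int_{\mathcal X}J\ge|A|/2$. Define $\mathcal X'$ in the same way from $A'$.

*Step 2.* For $x\in\mathcal X$ and $x'\in\mathcal X'$, write $\mathcal C=\mathcal C_Q(x)$, $\mathcal C'=\mathcal C_Q(x')$ and

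$$\Delta_Q=\ln\big|\tfrac12(\mathcal C+\mathcal C')\big|-\tfrac12\ln\big(|\mathcal C||\mathcal C'|\big)\ge0 .$$

Convexity gives $J(\frac{x+x'}2)\ge e^{\sum\Delta_Q}\sqrt{J(x)J(x')}$. If $\sum\Delta_Q\ge3\kappa N$ held for every pair, the Prékopa–Leindler inequality [12] would give $|\mathcal P(b)|\ge\frac12e^{2\kappa N}|\mathcal P|$, contradicting (13). So we can fix a pair with $\sum\Delta_Q<3\kappa N$.

For each $\theta>0$ there is $\Delta_0(R,\theta)>0$ such that $\Delta_Q\le\Delta_0$ implies

$$(1-\theta)(\mathcal C-c)\subset\mathcal C'-c'\subset(1+\theta)(\mathcal C-c),$$

where $c$ and $c'$ are the centroids. This follows by compactness. By affine invariance we may suppose that $\mathcal C$ lies between two fixed balls. Then $\Delta_Q\le1$ bounds the diameter of $\mathcal C'$ from above and its volume from below. A limiting pair with zero deficit consists of translates, by the equality case of the Brunn–Minkowski inequality.

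Call the blocks with $\Delta_Q\le\Delta_0$ good. At most $3\kappa N/\Delta_0$ blocks are not good.

*Step 3.* Let $\omega_Q$ be the sum of $\ell_e+b_e$ over the bonds meeting $Q$. It is constant on $\mathcal C$, because the twelve neighbour vectors add up to zero. It therefore bounds the oscillation of each $\ell_e$ on $\mathcal C$. Also $\sum_Q\omega_Q\le7N$. Comparing the minima of $\ell_e$ on $\mathcal C$ and $\mathcal C'$ in a good block gives

$$|\ell_e(x',c')-\ell_e(x,c)|\le\mu_e(x)+\mu_e(x')+\theta\omega_Q .\tag{18}$$

In a good block, uniform points $y\in\mathcal C$ and $y'\in\mathcal C'$ can be coupled so that $y'-c'=y-c$, except with probability $CR^3\theta$. When this equality holds, (18) also bounds $|\ell_e(x',y')-\ell_e(x,y)|$.

Finally we use Marton's inequality [13]: a product of $n$ probability measures can be coupled with its conditioning on an event of probability at least $e^{-t}$ so that, on average, at most $\sqrt{nt/2}$ factors differ. Conditioning the two sections on $A$ and $A'$ thus changes at most $CN\sqrt\kappa$ blocks on average.

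We have constructed a random pair in $A\times A'$ for which the sum in (16) has mean at most

$$CN\big[\ln R/R+R^3(\theta+\kappa/\Delta_0+\sqrt\kappa)\big].$$

Choosing first $R$, then $\theta$ and then $\kappa$ proves the statement.

**Thermodynamic limit of the polytope.** For regular configurations, (16) and Hölder's inequality make the mean of $|\ell-\ell'|^p$ small for $1<p<p_1$. By (12), the mean of $|w-w'|^p$ is then small, and so is $|\bar\phi(v)-\bar\phi(v')|$.

Let $a_L$ be a median of $\bar\phi$ on $\mathcal P$. Take for $A'$ the regular part of $\mathcal P$ on either side of this median. We conclude that for every $H\ge H_0$ and $\tau>0$ there is $\kappa>0$ such that, for large $L$,

$$\big|\{v\in\mathcal P(b):\ v\text{ is }H\text{-regular},\ |\bar\phi-a_L|>\tau\}\big|\le2e^{-\kappa N}|\mathcal P|\tag{19}$$

whenever $b\ge0$ and $\sum b_e\le\kappa N$.

We next show that $K_L$ and $a_L$ converge. The numbers $K_L$ are bounded above by the spanning-tree estimate, and below because $\mathcal P$ contains a cube of fixed side.

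Fix $\tau$ and a large $L$. The $H_0$-regular points with $|\bar\phi-a_L|\le\tau$ fill at least half of $\mathcal P$ and have $|v_i|\le CL^3$. By the pigeonhole principle, they contain a subset of volume at least $|\mathcal P|e^{-CL^2\ln L}$ on which each site on the faces of the periodic cell stays in a fixed unit cube.

Fill a box of side $L'\gg L$, with $N'$ sites, with independent copies from this subset. Shift each copy by an arbitrary vector in a unit cube, and put the leftover sites in a unit cube. On the seams, each $w_e$ differs by at most a constant from its value in a periodic copy. Up to corrections that vanish per site as $L'\to\infty$, the resulting set has these properties:

- it is $CH_0$-regular and lies in some $\mathcal P(b)$ with $\sum b_e\le CN'/L$;
- it satisfies $|\bar\phi-a_L|\le\tau+C_\phi/L$;
- its volume is at least $\exp[N'(K_L-C\ln L/L)]$.

By (13), $\liminf K_{L'}\ge K_L-C\ln L/L$, so $K_L$ converges to a limit $K$. For large $L$, (19) then gives $\limsup_{L'}|a_{L'}-a_L|\le3\tau$. Hence $a_L$ converges to a limit $\phi_*$.

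**Large distortions in the crystal.** For $v\in\Omega$, put $M=\epsilon^{-1/100}$ and

$$B=\{e:\ |w_e|>M\text{ or }h_e>\sqrt M\},\qquad Y=\sum_eh_e1_{h_e>\sqrt M}.$$

We have $\ell=h-a\cdot w$, with $a=\epsilon w/2$ and $|a|\le r_0/2$. If $r_0$ is small, $\mathcal R=(1+\mathcal Ta)^{-1}$ has norm at most $2$ for $p=p_1$, $8$ and $600$. By (12), $w=w'+w''$, where

$$w'=\mathcal R\big(\hat e+\mathcal T(h1_{h\le\sqrt M})\big),\qquad w''=\mathcal R\mathcal T(h1_{h>\sqrt M}).$$

Since $0\le h\le2r_0/\epsilon$,

$$\sum|w'|^{600}\le CM^{300}N,\qquad \sum|w''|^{p_1}\le C(r_0/\epsilon)^{p_1-1}Y\le C\sqrt M\,Y .\tag{20}$$

At most $C\epsilon^3N$ bonds have $|w'|>M/2$, and each of them has $\epsilon q_e\le1/\epsilon$. Any other bond with $|w_e|>M$ has $|w_e''|\ge|w_e|/2$, so that $\epsilon q_e\le C\epsilon(r_0/\epsilon)^{2-p_1}|w''_e|^{p_1}$. Bonds with $|w_e|\le M$ have $\epsilon q_e\le1$. Therefore

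$$|B|\le CY/\sqrt M+C\epsilon^3N,\qquad \sum_B\epsilon q_e\le Cr_0Y+|B|+C\epsilon^2N .\tag{21}$$

We now fix $r_0$ so that $Cr_0\le1/4$ in (21). Since $Y\le\sum_Bh_e$, for small $\epsilon$ we obtain

$$\sum_B\lfloor\ell_e\rfloor\ge\tfrac12\sum_Bh_e+16|B|\ln(1/\epsilon)-C\epsilon^2N .\tag{22}$$

The *record* of $v$ consists of the set $B$ and the integers $\lfloor\ell_e\rfloor$ for $e\in B$. Each of these integers takes at most $3/\epsilon$ values, so

$$\sum_{\rm records}(C\epsilon^4)^{|B|}\le e^{C'\epsilon^3N}.\tag{23}$$

Let $2\le t\le\sqrt M$. Classify the configurations by their record, and also by the bonds outside $B$ with $h_e>t$ and their values $\lfloor\ell_e\rfloor\ge h_e-2$. Apply (13) to each class, with $b_e=-\lfloor\ell_e\rfloor$ on all the listed bonds and $b_e=\epsilon M^2$ elsewhere. Using $f\ge1/4$, (22) and (23), the sum over classes gives

$$\int_\Omega\exp\Big(\tfrac18\sum_eh_e1_{h_e>t}\Big)\,dv\le|\mathcal P|\exp\big[CN(e^{-t/8}+\epsilon^{1/2})\big].$$

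By Jensen's inequality and (15),

$$\Big\langle\sum_eh_e1_{h_e>t}\Big\rangle\le CN(e^{-t/8}+\epsilon^{1/2}).\tag{24}$$

In particular, $\langle Y\rangle\le C\epsilon^{1/2}N$. Summing (24) over integers $t$ with weights $(t+1)^7$ gives $\langle\sum h^81_{h\le\sqrt M}\rangle\le CN$, and hence $\langle\sum|w'|^8\rangle\le CN$.

On each bond, $|w'|$ or $|w''|$ is at least $|w|/2$. Using (20) for $w''$, we find that $\langle\sum|w|^{p_1}\rangle\le CN$ and that, for $m\ge1$,

$$\Big\langle\sum_e|w_e|^6\,1_{m\le|w_e|\le2M}\Big\rangle\le CN(m^{-2}+\epsilon^{1/4}).\tag{25}$$

Except with probability $C/H+C\epsilon^{1/4}$, the configuration is $H$-regular and has $Y\le\epsilon^{1/4}N$. By (21) and (23), such configurations have only $e^{o(1)N}$ different records. Those with a given record lie in one $\mathcal P(b)$, with $b\ge0$ and $\sum b_e\le C\epsilon^{1/4}N$. Apply (19) to each record, divide by the lower bound (15), and let $H\to\infty$ last. The result is

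$$\langle\bar\phi\rangle=\phi_*+o(1).\tag{26}$$

## IV. RESULTS AND DISCUSSION

**Theorem.** *The coefficients $K_L$ and $D_L$ of (11) have finite limits $K$ and $D$, and $D\ge3\sqrt2/(8\pi)$. For all cages in the range (4),*

$$G=K_L+\epsilon\,[D+o(1)],\tag{27}$$

$$S\ge D-o(1).\tag{28}$$

*If in addition $W\le\epsilon^{-1/100}$, then*

$$S=D+o(1).\tag{29}$$

**A field that opens isolated contacts.** Fix a smooth function $\psi$ with values in $[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\eta>0$ and $m\ge1$, define

$$\chi_e(\delta)=\prod_{e'}\big[1-\psi(\ell_{e'}/\delta)\big],\qquad \xi_e=q_e\,\psi(|w_e|/m)\,\chi_e\big(\eta(1+q_e)^{-2}\big).\tag{30}$$

The product runs over the eleven other bonds that contain the head of $e$. Let $X^m$ be the field that moves each site $j$ by $\sum\xi_e\hat e$, the sum being over the bonds with head $j$.

If $e=(i,j)$ has $\ell_e\le\eta(1+2m^2)^{-2}$, then $\xi$ vanishes on every other bond with head $i$ or $j$. For such a bond,

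$$X^m_j-X^m_i=\xi_e\hat e .\tag{31}$$

This applies to every contact, where it gives $X^m\cdot\nabla h_e=\xi_e(1-\epsilon^2q_e)$. Differentiating (30) gives

$$|\nabla\xi_e|\le C\eta^{-1}(1+|w_e|)^6\,1_{|w_e|\le2m}.\tag{32}$$

For fixed $\eta$ and $m$, the function $-N^{-1}\operatorname{div}X^m$ is of the form $\bar\phi$. By (26), its average tends to a number $d(\eta,m)$.

By (25) and (32), replacing $m$ by $M$ changes this average by at most $C\eta^{-1}(m^{-2}+\epsilon^{1/4})$. Hence $d(\eta,m)$ has a finite limit $d(\eta)$ as $m\to\infty$, and

$$-N^{-1}\langle\operatorname{div}X^M\rangle=d(\eta)+o(1).\tag{33}$$

Let $D=\sup_{\eta,m}d(\eta,m)$. We shall see that it is finite and equals $\lim D_L$.

**Lower bounds.** Since $0\le\xi_e\le q_e$, equations (8) and (9) give

$$-N^{-1}\langle\operatorname{div}X^m\rangle\le S+Cm^2U\le S+Cm^2\,\frac{3+2\epsilon S}{W-1}.$$

Thus $S\ge d(\eta,m)-o(1)$ for every $\eta$ and $m$.

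Integrate this at fixed $W$ from $\theta\epsilon$ to $\epsilon$, with $\theta\in(0,1)$ fixed. On this interval (4) holds with $\gamma/2$ in place of $\gamma$. Since $G(\theta\epsilon,W)\ge G(0,W)$, (15) gives

$$G\ge K_L+(1-\theta)\,\epsilon\,[d(\eta,m)-o(1)] .\tag{34}$$

**Upper bound on the entropy.** Consider the map $v\mapsto\tilde v=v+\epsilon X^M(v)$. By (32), the Lipschitz constant of $\epsilon X^M$ is at most $C\epsilon M^6/\eta$. So the map is injective, and its logarithmic Jacobian is $\epsilon\operatorname{div}X^M+O(\epsilon^2M^{12}\eta^{-2}N)$. By Jensen's inequality and (33), the image $\tilde\Omega$ satisfies

$$\ln|\Omega|\le\ln|\tilde\Omega|+\epsilon N\,[d(\eta)+o(1)].\tag{35}$$

The map changes each $\ell_e$ by at most $C\epsilon M^2$, which is much smaller than $\eta(1+2M^2)^{-2}$.

Call a bond $e\notin B$ *obstructed* if $\tilde\ell_e<0$. Then (31) applies and gives $\tilde\ell_e=\ell_e+\epsilon\xi_e$. Since $h_e\ge0$, we must have $\xi_e<q_e$. Therefore some other bond $e'$ at the head of $e$ has $\ell_{e'}<2\eta(1+q_e)^{-2}$.

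Define the level $k$ of $e$ by $2^k\le1+q_e<2^{k+1}$. If no bond of $B$ contains the head of $e$, then $\ell_{e'}\ge-\epsilon M^2$, and so

$$\tilde\ell_e\in[-2^{k+1}\epsilon,\,0],\qquad \tilde\ell_{e'}\in[-4^{-k}\eta,\ 3\cdot4^{-k}\eta].$$

Among the obstructed bonds of this kind, select a maximal family whose heads are at least three bonds apart. All the selected bonds $e$ and $e'$ then have private endpoints, as (14) requires.

Classify the configurations by their record and by the selected triples $(e,e',k)$. Every obstructed bond lies within a fixed distance of $B$ or of a selected bond. The image of a class therefore lies in $\mathcal P(b)$, where $b_e=1-\lfloor\ell_e\rfloor$ on $B$, $b_e=1$ on the other bonds within that distance, and $b_e=0$ elsewhere. By (14) and (22), the volume of this image is at most

$$|\mathcal P|\,e^{C\epsilon^2N}(C\epsilon^4)^{|B|}\prod_{\rm selected}(C\epsilon\eta\,2^{-k}).$$

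Summing over the classes gives $|\tilde\Omega|\le|\mathcal P|\exp[C(\eta\epsilon+\epsilon^2)N]$, with $C$ independent of $\eta$. Together with (35), this yields

$$G\le K_L+\epsilon\,[d(\eta)+C\eta+o(1)].\tag{36}$$

Comparing (34) and (36) shows that $d(\eta)\le D\le d(\eta)+C\eta$. Thus $D$ is finite, and (27) and (28) follow.

The error in (27) is uniform in $L$. Letting $\epsilon\to0$ first, at fixed large $L$, gives $D_L\to D$.

**Upper bound on the pressure.** Suppose now that $W\le M$. Put $u=\epsilon W^2$, so that $\ell_e\ge-u$ on every bond. We must show that contacts with nearly closed neighbouring gaps carry little force.

Let $\epsilon^{1/5}\le\delta\le\delta_0$, with $\delta_0$ a small constant, and put $t=\delta^3$. Then $u\le t\delta$. Let $X$ be built like $X^m$, with $\chi_e(\delta)$ in place of $\xi_e$. The analogue of (31) holds whenever $\ell_e\le\delta$, and the Lipschitz constant of $X$ is at most $C/\delta$.

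After the map $v\mapsto v+tX$, every bond has $\tilde\ell_e\ge t-u$, apart from bonds with $\tilde\ell_e\in[-u,t]$ that have an adjacent $\tilde\ell_{e'}\in[-\delta,3\delta]$. Select among these exceptions as before. Apply (14) with $b_e=u-t$, increased by $1$ near the selected bonds, and sum over the selections. The image has volume at most

$$|\mathcal P|\exp[-6fNt+Ct\delta N].$$

The logarithmic Jacobian is $t\operatorname{div}X+O(t\delta N)$. Jensen's inequality and (15) therefore give $-N^{-1}\langle\operatorname{div}X\rangle\ge6f-C\delta$. By (8),

$$N^{-1}\sum_e\sigma_e(\chi_e(\delta))+CU\ge6f-C\delta .$$

On the other hand, $S\le W^2\Sigma/2$, so (9) gives $\Sigma+(W-1)U\le6f+4u$. Subtracting the two inequalities gives

$$N^{-1}\sum_e\sigma_e\big(1-\chi_e(\delta)\big)+(W-C)U\le C\delta .\tag{37}$$

In particular, $U\le C\epsilon^{1/5}$.

Now take $m=M$ in (30). On level $k$ we have $q_e-\xi_e\le2^{k+1}[1-\chi_e(2\eta4^{-k})]$. For small $\epsilon$, all the values $2\eta4^{-k}$ that occur exceed $\epsilon^{1/5}$. Summing (37) over the levels gives

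$$N^{-1}\sum_e\sigma_e(q_e-\xi_e)\le C\eta .$$

Also, by (8) and (33),

$$N^{-1}\sum_e\sigma_e(\xi_e)=d(\eta)+o(1)+O(M^2U+\epsilon^2M^4\Sigma)=d(\eta)+o(1).$$

Hence $S\le D+C\eta+o(1)$. Letting $\eta\to0$ and using (28) proves (29).

**Positivity of $D$.** On the facet $\ell_e=0$ of $\mathcal P$, fix all coordinates except the components of $v_i$ and $v_j$ perpendicular to $\hat e$. These two components are then independent. Each is uniform on a face of the three-dimensional cell in which its sphere can move. By symmetry, their variances have the same average $s$. Thus $\langle q_e\rangle_c\ge s$.

Let $\mathcal V$ be the volume of the cell of one sphere, $A_1,\dots,A_{12}$ the areas of its faces, and $A$ their sum. Averaging over $\mathcal P$ gives $\langle A/\mathcal V\rangle=12f$. A plane figure of area $A_k$ has second moment at least $A_k^2/2\pi$, the value for a disc. Therefore

$$12fs\ge\Big\langle\frac{\sum_kA_k^2}{2\pi\mathcal V}\Big\rangle\ge\frac1{24\pi}\Big\langle\frac{A^2}{\mathcal V}\Big\rangle .$$

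The cell has the same face normals as the rhombic dodecahedron of unit inradius, whose volume is $4\sqrt2$. Minkowski's first inequality [12] then gives $A^3\ge108\sqrt2\,\mathcal V^2$. By Jensen's inequality, $\langle A^2/\mathcal V\rangle\ge108\sqrt2/(12f)$. Since $12f\le6$, we obtain $s\ge\sqrt2/(8\pi)$. With (11), this completes the proof of the theorem.

**Thermodynamic consequences.** Inserting (27) into (5) and letting $N\to\infty$ first gives

$$\frac{\beta F}{N}=3\ln\Lambda-3\ln\epsilon-K-D\epsilon+o(\epsilon).\tag{38}$$

This holds for both the upper and the lower limit in $N$. Neither $K$ nor $D$ depends on the cage.

Since $1/\epsilon=3/\alpha+1+O(\alpha)$, equations (6) and (29) give, for narrow cages,

$$Z=\frac{3(1-1/N)}{\alpha}+C_0+o(1),\tag{39}$$

$$C_0=2+\frac D3=2+\frac12\lim_{L\to\infty}\big\langle|w_e|^2\big\rangle_c\ \ge\ 2+\frac{\sqrt2}{8\pi}>2.056 .\tag{40}$$

For wider cages, (28) shows that (39) is a lower bound at every high density. Combining (27) and (28) at fixed $W$ gives

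$$\int_{\epsilon/2}^{\epsilon}|S-D|\,d\epsilon'=\epsilon\,o(1).$$

So (39) holds in the mean, and hence outside a vanishing fraction of the densities in each such interval.

One may prefer to hold the physical cage size $\epsilon W$ fixed when taking the derivative. In that case (38) still shows that the average of $Z-3/\alpha$ over any interval of fixed relative width tends to $C_0$.

The compressibility follows from (39) by differences. For two densities in the range of (39), with the same $W$ and a fixed ratio $\alpha_2/\alpha_1\ne1$, the limit $N\to\infty$ gives

$$\beta\frac{\Delta P}{\Delta\rho}=\frac{3(1+\alpha_1)(1+\alpha_2)}{\alpha_1\alpha_2}\,[1+o(\alpha_1)] .$$

The constant $C_0$ drops out, so the first correction to this modulus is completely explicit.

Equation (40) shows what cell theory misses. Two spheres that are displaced sideways can approach each other slightly more than the flat walls of the polytope allow. The simulation value $C_0\approx2.56$ [4] corresponds to $\langle|w_e|^2\rangle_c\approx1.1$, a prediction that can be checked on the polytope alone.

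The result also sharpens the comparison made in [1]. For $\alpha<0.016$, the whole difference between cell theory and simulation is below $0.3\%$ of the pressure. Near close packing a functional should therefore be judged by $Z-3/\alpha$, whose exact limit is (40).

## V. CONCLUSIONS

We have proved that the high-density expansion of the defect-free FCC crystal holds through its first correction, uniformly in the number of particles. The finite-size coefficients converge, and their limit gives the constant term of the equation of state as a contact average in the limiting polytope. This term is strictly larger than the cell-theory value.

The result has three limitations. It concerns the crystal with permanent neighbours, so it does not decide between stackings or show that unconstrained spheres crystallize. For cages wider than $\epsilon^{-1/100}$, the upper bound on the pressure is proved only in the mean. Finally, $C_0$ is determined by an exact formula but is not evaluated in closed form.
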